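# A Short Proof of the Asymptotic Distribution under Rerandomization in Treatment-Control Experiments

Claude

*Autonomous unpublished manuscript*

**Abstract.** Although rerandomization is easy to carry out, it makes the large-sample distribution of the difference-in-means estimator non-Gaussian. Li, Ding and Rubin showed that, under the Mahalanobis criterion, this distribution is that of a Gaussian variable plus an independent truncated Gaussian variable. Their proof rests on a finite population central limit theorem. We give a short proof that assumes no central limit theorem and constructs no coupling. It uses two facts about complete randomization: swapping two units preserves the distribution of the assignment, and the number of treated-control pairs is fixed. These facts give upper and lower bounds on a moment generating function, from which the theorem follows. The argument also covers tiers of covariates and yields convergence of all moments.

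## 1. Introduction

Randomization has been the basis of experimental inference since Fisher (1935), but a single random allocation can leave the covariates badly balanced. Morgan and Rubin (2012, 2015) studied designs that redraw the allocation until one or more Mahalanobis distances are small. Li, Ding and Rubin (2018), henceforth LDR, found the asymptotic distribution of the difference-in-means estimator under these designs, with no model for the outcomes. Their main result is their Theorem 1. We follow the numbering of their arXiv version.

The difficulty in that theorem is the Gaussian approximation for sampling without replacement. LDR take it from Li and Ding (2017), who rely on Fraser's (1956) vector limit theorem for rank statistics. Other routes use moments (Wald and Wolfowitz 1944), characteristic functions (Erdős and Rényi 1959; Roos 2022), or Stein's method (Schneller 1988). The shortest classical route we know is that of Hájek (1960). It couples the sample with a Bernoulli sample, bounds the mean squared difference, and then applies the Lindeberg–Feller theorem. Wang and Li (2022) use this coupling to extend LDR's theorem to diminishing thresholds and growing numbers of covariates.

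The work closest to ours comes from Stein's method. Pairing terms by a swap is due to Stein (1986), and Chatterjee (2007) used it to bound the derivative of a moment generating function. Goldstein and Reinert (1997) constructed a zero bias coupling for simple random sampling. Goldstein and Işlak (2014) bounded the logarithmic derivative of the moment generating function from above whenever a bounded zero bias coupling exists, and their argument also gives a lower bound. An inequality like our Proposition 1 can therefore be deduced from these papers.

Our contribution is a direct proof of that inequality, in which a single averaging step replaces the construction of a coupling. We have not seen this step used for this purpose. We also standardize and rotate the covariates before taking limits, so that the acceptance region is a fixed ball. The resulting proof of LDR's theorem uses none of their lemmas. It needs only two textbook facts about weak convergence, which are stated in the Appendix.

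## 2. Framework, Notation, and Basic Results

### 2.1. Treatment assignment and potential outcomes

Unit $i=1,\ldots,n$ has fixed potential outcomes $Y_i(1),Y_i(0)$ and a fixed covariate vector $X_i\in\mathbb R^K$. Its causal effect is $\tau_i=Y_i(1)-Y_i(0)$, and $\tau_Y$ is the average of the $\tau_i$. Let $n_1,n_0\ge1$ be the group sizes, with $n_1+n_0=n$ and $r_z=n_z/n$. In a completely randomized experiment (CRE), $Z=(Z_1,\ldots,Z_n)$ is uniform on the binary vectors with $n_1$ ones. The differences in means are

$$
\hat\tau_Y=\frac1{n_1}\sum_i Z_iY_i(1)-\frac1{n_0}\sum_i(1-Z_i)Y_i(0),\qquad
\hat\tau_X=\frac1{n_1}\sum_i Z_iX_i-\frac1{n_0}\sum_i(1-Z_i)X_i .
$$

Probabilities and expectations involving $Z$ refer to the CRE. Rerandomization is the CRE conditioned on acceptance.

### 2.2. Finite population quantities

Bars denote averages over the $n$ units. The symbols $S^2_{Y(z)}$, $S^2_\tau$, $S^2_X$ and $S_{X,Y(z)}$ denote finite population variances and covariances, with divisor $n-1$. We consider a sequence of populations with $K$ fixed.

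**Condition 1.** As $n\to\infty$, for $z=0,1$:

1. $r_z$ has a positive limit;
2. $S^2_{Y(z)}$, $S^2_\tau$, $S^2_X$ and $S_{X,Y(z)}$ have finite limits, and the limit of $S^2_X$ is nonsingular;
3. $\max_i|Y_i(z)-\bar Y(z)|=o(\sqrt n)$ and $\max_i\|X_i-\bar X\|_2=o(\sqrt n)$.

This is LDR's Condition 1 with nonsingularity made explicit. Their supplement (Section A2) assumes more, namely that the joint limiting covariance of $\sqrt n(\hat\tau_Y,\hat\tau_X')$ is positive definite. Throughout, $n$ is large enough that $S_X^2$ is invertible. As in LDR, $\overset{\cdot}{\sim}$ means that two sequences of distributions have the same weak limit.

### 2.3. Repeated sampling in a CRE

Call $c\in\mathbb R^n$ *centered* if $\sum_ic_i=0$. We give centered vectors the inner product $\langle c,d\rangle=(n-1)^{-1}\sum_ic_id_i$, so that $\|c\|^2$ is the finite population variance of $c$. For centered $c$, define

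$$
W(c)=\frac1{\sqrt{nr_1r_0}}\sum_iZ_ic_i
=\sqrt{nr_1r_0}\left\{\frac1{n_1}\sum_iZ_ic_i-\frac1{n_0}\sum_i(1-Z_i)c_i\right\}. \tag{1}
$$

**Proposition 1.** Let $c$ be centered, and let $\delta=\max_{i,j}|c_i-c_j|/\sqrt{nr_1r_0}$. Under the CRE,

$$
e^{-3\delta}\,\frac{\|c\|^2}{2}\;\le\;\log E\,e^{W(c)}\;\le\;e^{3\delta}\,\frac{\|c\|^2}{2}. \tag{2}
$$

The idea is to weight each assignment by $e^{\lambda W(c)}$, with $0\le\lambda\le1$. A swap changes a weight by a factor of at most $e^\delta$, so all ordered pairs of units have nearly the same weighted chance of being a treated-control pair. There are always exactly $n_1n_0$ such pairs, and this count determines the common chance.

## 3. Rerandomization using the Mahalanobis distance

### 3.1. The balance criterion

Fix $0<a<\infty$. Rerandomization using the Mahalanobis distance (ReM) accepts an assignment when

$$
M=nr_1r_0\,\hat\tau_X'(S_X^2)^{-1}\hat\tau_X\le a .
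$$

### 3.2. Multiple correlation as a projection

Let $y_z$ be the centered vector with entries $Y_i(z)-\bar Y(z)$. Let $\mathcal X$ be the span of the $K$ centered covariate columns, and let $\Pi$ be the orthogonal projection onto $\mathcal X$. In this notation, LDR's quantities $V_{\tau\tau}$ and $R^2$ are defined by

$$
\begin{aligned}
V_{\tau\tau}&=r_1^{-1}\|y_1\|^2+r_0^{-1}\|y_0\|^2-\|y_1-y_0\|^2,\\
V_{\tau\tau}R^2&=r_1^{-1}\|\Pi y_1\|^2+r_0^{-1}\|\Pi y_0\|^2-\|\Pi(y_1-y_0)\|^2 .
\end{aligned}\tag{3}
$$

We put $R^2=0$ if $V_{\tau\tau}=0$. Following Wang and Li (2022), we merge the two potential outcomes into one vector,

$$
u=(r_0y_1+r_1y_0)/\sqrt{r_1r_0}.
$$

**Proposition 2.** We have

$$
\sqrt n(\hat\tau_Y-\tau_Y)=W(u),\qquad \|u\|^2=V_{\tau\tau},\qquad \|\Pi u\|^2=V_{\tau\tau}R^2 .
$$

For every orthonormal basis $e_1,\ldots,e_K$ of $\mathcal X$,

$$
M=\sum_kW(e_k)^2,\qquad \sum_ke_{ki}^2=(X_i-\bar X)'(S_X^2)^{-1}(X_i-\bar X)\quad(1\le i\le n).
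$$

### 3.3. Asymptotic distribution of $\hat\tau_Y$ under ReM

Let $D=(D_1,\ldots,D_K)'\sim\mathcal N(0,I_K)$, and let $L_{K,a}$ have the distribution of $D_1$ given $D'D\le a$. Let $\varepsilon_0\sim\mathcal N(0,1)$ be independent of both.

**Theorem 1** (LDR, Theorem 1). Under Condition 1, $P(M\le a)\to P(\chi^2_K\le a)>0$, and

$$
\sqrt n(\hat\tau_Y-\tau_Y)\mid M\le a\quad\overset{\cdot}{\sim}\quad
\sqrt{V_{\tau\tau}}\left(\sqrt{1-R^2}\,\varepsilon_0+\sqrt{R^2}\,L_{K,a}\right). \tag{4}
$$

The proof points $e_1$ along $\Pi u$ and applies Proposition 1 to linear combinations of $u,e_1,\ldots,e_K$. LDR make the corresponding rotation in the Gaussian limit. We never divide by $V_{\tau\tau}$, $R^2$ or $1-R^2$, so any of them may tend to zero.

Some nondegeneracy of the covariates is necessary. For example, let $K=1$, $n_1=n_0$, $X_1=1$ and $X_2=\cdots=X_n=0$. Then $S_X^2\to0$ and $M=1$ for every assignment, so no assignment is accepted when $a<1$.

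### 3.4. Bias, sampling variance and higher moments

LDR compute the mean and variance of the limiting distribution. Because (2) also controls the tails, these are the limits of the actual mean and variance.

**Corollary 1.** Under Condition 1, every moment of the left side of (4) converges to the corresponding moment of the common limit. In particular,

$$
E(\hat\tau_Y\mid M\le a)-\tau_Y=o(n^{-1/2}),
$$

$$
n\operatorname{Var}(\hat\tau_Y\mid M\le a)=V_{\tau\tau}\left[1-\{1-\operatorname{Var}(L_{K,a})\}R^2\right]+o(1).
$$

## 4. Rerandomization with tiers of covariates

Morgan and Rubin (2015) divide the covariates into $T$ tiers, of fixed sizes $k_1,\ldots,k_T$. The centered covariates in each tier are replaced by their residuals from projection onto the earlier tiers. Let $\mathcal X_t$ be the span of the residuals in tier $t$, let $\Pi_t$ be the projection onto $\mathcal X_t$, and let $M_t$ be the Mahalanobis distance computed from these residuals. The design accepts an assignment when $M_t\le a_t$ for every $t$, with fixed $0<a_t<\infty$.

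Define $\rho_t^2$ as $R^2$ is defined in (3), with $\Pi_t$ in place of $\Pi$.

**Theorem 2** (LDR, Theorem 3). Under Condition 1,

$$
\sqrt n(\hat\tau_Y-\tau_Y)\mid M_1\le a_1,\ldots,M_T\le a_T\quad\overset{\cdot}{\sim}\quad
\sqrt{V_{\tau\tau}}\left(\sqrt{1-R^2}\,\varepsilon_0+\sum_{t=1}^T\sqrt{\rho_t^2}\,L_{k_t,a_t}\right),
$$

where $\varepsilon_0,L_{k_1,a_1},\ldots,L_{k_T,a_T}$ are independent.

## 5. Conclusions and Connections

The asymptotic distribution under rerandomization follows from inequality (2) and a choice of orthonormal basis. Compared with Hájek's route, the proof needs no auxiliary Bernoulli sample, no mean square approximation and no limit theorem for independent sums. Compared with the zero bias route, it needs no biased pair of units and no case-by-case reconstruction of the sample. It does not even use the variance formula for simple random sampling.

The proof is tailored to the maximum condition in Condition 1, and we do not recover the Berry–Esseen bounds of Wang and Li (2022). Nor do we revisit LDR's results on quantile ranges and confidence intervals.

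## Appendix

We use two standard facts about random vectors $\xi_n$ and $\xi$ of a fixed dimension.

- **(F1)** If $\xi$ is Gaussian, possibly degenerate, and $Ee^{w'\xi_n}\to Ee^{w'\xi}$ for every $w$, then $\xi_n$ converges weakly to $\xi$. This is the continuity theorem of Curtiss (1942) combined with the Cramér–Wold device (Billingsley 1995, Sections 29–30).
- **(F2)** If $\xi_n$ converges weakly to $\xi$, and $g$ is bounded, measurable and almost surely continuous at $\xi$, then $Eg(\xi_n)\to Eg(\xi)$. This is the mapping theorem (Billingsley 1995, Section 29).

**Proof of Proposition 1.** Put $x_i=c_i/\sqrt{nr_1r_0}$ and $p=n_1n_0/\{n(n-1)\}$. Then $W=W(c)=\sum_iZ_ix_i$, and

$$
\sum_ix_i=0,\qquad |x_i-x_j|\le\delta,\qquad p\sum_ix_i^2=\|c\|^2 .
$$

For nonnegative $\alpha$ and $\beta$, write $\alpha=\beta e^{\pm\eta}$ to mean $\beta e^{-\eta}\le\alpha\le\beta e^{\eta}$. For $0\le\lambda\le1$ and $i\ne j$, let

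$$
m=Ee^{\lambda W},\qquad q_{ij}=E\{Z_i(1-Z_j)e^{\lambda W}\}.
$$

First, we swap. Interchanging $Z_k$ and $Z_l$ preserves the distribution of $Z$ and adds $(Z_l-Z_k)(x_k-x_l)$ to $W$. Therefore

$$
q_{ji}=e^{-\lambda(x_i-x_j)}q_{ij},\qquad\text{and}\qquad
q_{\pi(i)\pi(j)}=q_{ij}e^{\pm\delta}\ \text{ for every transposition }\pi. \tag{5}
$$

Second, we average. At most two transpositions carry any ordered pair of distinct units to any other, so $q_{ij}=q_{kl}e^{\pm2\delta}$. Since $\sum_{k\ne l}Z_k(1-Z_l)=n_1n_0$, the $n(n-1)$ numbers $q_{kl}$ have average $pm$. Hence

$$
q_{ij}=p\,m\,e^{\pm2\delta}. \tag{6}
$$

Third, we integrate. Because $\sum_ix_i=0$,

$$
\sum_{i\ne j}(x_i-x_j)Z_i(1-Z_j)=n_0W+n_1W=nW .
$$

Multiply by $e^{\lambda W}$, take expectations, and pair $(i,j)$ with $(j,i)$ using (5):

$$
n\frac{dm}{d\lambda}=\sum_{i<j}(x_i-x_j)\left\{1-e^{-\lambda(x_i-x_j)}\right\}q_{ij}.
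$$

The mean value theorem gives $x(1-e^{-\lambda x})=\lambda x^2e^{\pm\delta}$ for $|x|\le\delta$. With (6) and the identity $\sum_{i<j}(x_i-x_j)^2=n\sum_ix_i^2$, we obtain

$$
\frac{d\log m}{d\lambda}=\lambda\|c\|^2e^{\pm3\delta}.
$$

Integrating over $0\le\lambda\le1$ proves (2). ∎

**Proof of Proposition 2.** Since $y_0$ is centered,

$$
\hat\tau_Y-\tau_Y=\sum_iZ_i\left(\frac{y_{1i}}{n_1}+\frac{y_{0i}}{n_0}\right)=\frac{W(u)}{\sqrt n}.
$$

Expanding the squares and using $r_1+r_0=1$ gives

$$
\frac{\|r_0c+r_1d\|^2}{r_1r_0}=\frac{\|c\|^2}{r_1}+\frac{\|d\|^2}{r_0}-\|c-d\|^2 .
$$

The choices $(c,d)=(y_1,y_0)$ and $(c,d)=(\Pi y_1,\Pi y_0)$ give the two norms.

Finally, $(e_{1i},\ldots,e_{Ki})'=H(X_i-\bar X)$ for some $K\times K$ matrix $H$. Orthonormality says that $HS_X^2H'=I_K$, so $H'H=(S_X^2)^{-1}$. By (1), $(W(e_1),\ldots,W(e_K))'=\sqrt{nr_1r_0}\,H\hat\tau_X$. Taking squared Euclidean lengths of these two vectors gives the remaining identities. ∎

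**Proof of Theorem 1.** By Condition 1, both $\|u\|^2=V_{\tau\tau}$ and $\|\Pi u\|^2=S_{X,u}'(S_X^2)^{-1}S_{X,u}$ converge, where $S_{X,u}=(r_0S_{X,Y(1)}+r_1S_{X,Y(0)})/\sqrt{r_1r_0}$. Call the limits $v$ and $b^2$, with $0\le b\le\sqrt v$, and put

$$
A=\sqrt{v-b^2}\,\varepsilon_0+bD_1 .
$$

Choose an orthonormal basis of $\mathcal X$ with $\Pi u=\|\Pi u\|e_1$. Fix $s\in\mathbb R$ and $w\in\mathbb R^K$, and let $c=su+\sum_kw_ke_k$. Then

$$
\|c\|^2=s^2\|u\|^2+2sw_1\|\Pi u\|+w'w\;\longrightarrow\;s^2v+2sw_1b+w'w=\operatorname{Var}(sA+w'D).
$$

Condition 1 and the last identity in Proposition 2 show that the entries of $u$ and of each $e_k$ are uniformly $o(\sqrt n)$. Thus $\delta\to0$ in Proposition 1, and $Ee^{W(c)}\to Ee^{sA+w'D}$. Since $W$ is linear, (F1) gives

$$
\bigl(W(u),W(e_1),\ldots,W(e_K)\bigr)\overset{d}{\longrightarrow}(A,D'). \tag{7}
$$

Now $M=\sum_kW(e_k)^2$ and $P(D'D=a)=0$. By (F2), for every bounded continuous $h$,

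$$
E\bigl[h(W(u))\,\mathbf 1\{M\le a\}\bigr]\longrightarrow E\bigl[h(A)\,\mathbf 1\{D'D\le a\}\bigr].
$$

The case $h=1$ gives the acceptance probability. Dividing by it shows that the left side of (4) converges weakly to the distribution of $A$ given $D'D\le a$. Since $\varepsilon_0$ is independent of $D$, this is the distribution of

$$
\sqrt{v-b^2}\,\varepsilon_0+bL_{K,a}.
$$

The right side of (4) has the same limit, because $V_{\tau\tau}\to v$ and $V_{\tau\tau}R^2\to b^2$. ∎

**Proof of Corollary 1.** Proposition 1, applied to $u$ and $-u$, shows that

$$
E\bigl(e^{|W(u)|}\mid M\le a\bigr)\le\frac{Ee^{W(u)}+Ee^{-W(u)}}{P(M\le a)}
$$

is bounded for large $n$. Every power of $W(u)$ is therefore uniformly integrable under ReM, and Theorem 1 gives convergence of the moments. The limit has mean zero by symmetry, and its variance is $v-b^2+b^2\operatorname{Var}(L_{K,a})$. ∎

**Proof of Theorem 2.** In each $\mathcal X_t$, choose an orthonormal basis $e_{t1},\ldots,e_{tk_t}$ with $\Pi_tu=\|\Pi_tu\|e_{t1}$. Together these bases form an orthonormal basis of $\mathcal X$. Proposition 2, applied to the residuals in tier $t$, gives

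$$
\|\Pi_tu\|^2=V_{\tau\tau}\rho_t^2,\qquad M_t=\sum_kW(e_{tk})^2 .
$$

The sum $\sum_{l\le t}\|\Pi_lu\|^2$ is the squared norm of the projection of $u$ onto the first $t$ tiers. It converges for the same reason as $\|\Pi u\|^2$, because principal submatrices of $\lim S_X^2$ are nonsingular. Hence $\|\Pi_tu\|\to b_t$ for some $b_t\ge0$, with $\sum_tb_t^2=b^2$.

Split $D$ into blocks $D_{(t)}=(D_{t1},\ldots,D_{tk_t})'$. The proof of (7) now applies with

$$
A=\sqrt{v-b^2}\,\varepsilon_0+\sum_tb_tD_{t1}.
$$

The event that $D_{(t)}'D_{(t)}\le a_t$ for all $t$ has positive probability, and its boundary has probability zero. By (F2), we may condition on it as before. It constrains each block separately, so $\varepsilon_0$ and the blocks remain independent, and $D_{t1}$ acquires the distribution of $L_{k_t,a_t}$. Both sides of the theorem therefore converge weakly to $\sqrt{v-b^2}\,\varepsilon_0+\sum_tb_tL_{k_t,a_t}$. ∎
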